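# Thermal Resummation at Three Loops for Arbitrary Temperatures and Mass Hierarchies

Claude

*Autonomous unpublished manuscript*

## Abstract

Predictions for cosmological phase transitions require an effective potential that stays accurate when some masses are comparable to the temperature and others nearly vanish. The successors of Partial Dressing reach two loops without a high-temperature expansion. We go one loop further, for every renormalizable theory of mixing scalars. Our scheme, Uniform Dressing (UD), combines a modified one-loop gap equation with the complete three-loop potential. We reduce its sum-integrals, for arbitrary masses, to known vacuum functions and absolutely convergent remainders. At weak coupling the gap equation has a positive solution, so the potential is real. We also bound every omitted order, uniformly in the temperature and in all mass ratios. For couplings of size $\varepsilon$, each omitted order in a locally stable phase is $O(\varepsilon^3\Lambda^4)$ up to logarithms, where $\Lambda$ is the largest of the temperature and the masses. This holds even with massless Goldstone bosons. For strong transitions in the scalar sector of singlet extensions, the relative error on $T_c$ falls from $\varepsilon^2$ at best to $\varepsilon^3$.

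## 1 Introduction

A first-order phase transition in the early universe could explain the baryon asymmetry and leave a background of gravitational waves [1]. The predicted signals are very sensitive to the finite-temperature effective potential [2]. Near a transition, thermal self-energies are as large as the tree-level squared masses, so the potential must be resummed. The traditional methods do this only in the high-temperature limit [3].

Curtin, Meade and Ramani [4] addressed this restriction by developing the tadpole resummation of [5] into Partial Dressing (PD) and its optimized form. Their calculation omits the two-loop lollipop and miscounts the sunset. They also found field values at which the algebraic gap equation has no solution, and they left the treatment of mixing scalars open.

Much has been done since [6]. Hybrid Partial Dressing (HPD) is two-loop exact at all temperatures [7]. It has been extended to mixing scalars and related to a variational principle [8], and extended to fermions and the Abelian Higgs model [9]. Other two-loop calculations with full mass dependence appear in [10, 11], the second of which also evaluates a three-loop example. An effective theory for strong transitions has been carried to next-to-next-to-leading order [12]. The complete three-loop thermal results that we know of either expand at high temperature [13] or treat a single field in its symmetric phase [14].

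In this work we obtain:

- the complete resummed three-loop potential of a general scalar theory at any temperature, in manifestly finite form;
- a bound on all higher orders that is uniform in the temperature and the mass hierarchy;
- a gap equation that has a positive solution and keeps this bound small.

Several ingredients are borrowed. Expanding about a trial mass is the method of screened and optimized perturbation theory [14, 15]. The need to resum heavy loops into light masses is known from Goldstone resummation and thermal effective theories [12, 16]. Our power counting is that of Linde [17], and we establish it with the flow-equation method of [18]. To our knowledge the three results listed above are new. All are analytic, and they concern scalar interactions only.

Section 2 reviews the two-loop calculation. Section 3 defines UD and derives the bound. Section 4 evaluates the sum-integrals, and Section 5 applies the results to the benchmark model of [4]. Section 6 concludes, and Appendix A gives a recipe.

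## 2 Review: Resummed Potentials at Two Loops

### 2.1 Tree-level and One-loop Potential

Consider $N$ real scalars with any potential $V_0$ of degree at most four, renormalized in the $\overline{\rm MS}$ scheme at scale $\mu$. At a constant background $\phi$, the second, third and fourth derivatives of $V_0$ are $m^2_{ij}$, $g_{ijk}$ and $\lambda_{ijkl}$.

Propagators carry a positive definite trial mass matrix $M^2$. We work in its eigenbasis, with $x_i=M_i^2$ and $D_i(Q)=1/(Q^2+x_i)$. Internal field indices are summed. We write $\int_Q=T\sum_{q_0}\int d^3q/(2\pi)^3$, and a superscript $0$ denotes $T=0$.

The one-loop potential per field is

$$
J(x)=\frac{x^2}{64\pi^2}\Big(\log\frac{x}{\mu^2}-\frac32\Big)+T\int\frac{d^3q}{(2\pi)^3}\log\Big(1-e^{-\sqrt{q^2+x}/T}\Big). \tag{2.1}
$$

The renormalized tadpole is $I=2J'=I^0+\nu$, with thermal part

$$
\nu(x)=\frac{T\sqrt x}{2\pi^2}\sum_{n\ge1}\frac{K_1(n\sqrt x/T)}{n}. \tag{2.2}
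$$

We abbreviate $I_a=I(x_a)$ and $\nu_a=\nu(x_a)$. The bubble $B_{ab}(P)$ is the renormalized value of $\int_QD_a(Q)D_b(Q+P)$. At $P=0$ it equals

$$
B(x_a,x_b)=\frac{I_b-I_a}{x_a-x_b}.
$$

### 2.2 Partial Dressing and its Successors

The local gap equations in use have the form

$$
\delta_{ij}\equiv M^2_{ij}-m^2_{ij}=\tfrac12\lambda_{ijaa}I_a-\tfrac{\zeta}{2}\,g_{iab}g_{jab}B(x_a,x_b). \tag{2.3}
$$

PD takes $\zeta=1$, corrected to $2/3$ for one field at high temperature [4, 5]. HPD takes $\zeta=0$ [7]. The variational scheme of [8] obtains a mass-dependent $\zeta$ from two-loop integrals.

As shown in [8], HPD and the variational scheme both evaluate $V_0+V_1+V_2$, where

$$
V_1=\sum_iJ(x_i),\qquad 
V_2=-\tfrac12\delta_{ii}I_i+\tfrac18\lambda_{iijj}I_iI_j-\tfrac1{12}g_{iab}^2\,\mathcal S_{iab}. \tag{2.4}
$$

Here $\mathcal S_{iab}$ is the renormalized sunset $\int_PD_iB_{ab}$.

### 2.3 Problems with the Two-loop Calculation

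For couplings of size $\varepsilon$, the omitted field-dependent terms are at least of order $\varepsilon^{5/2}T^4$ at high temperature. They grow to $\varepsilon^2T^4$ when a mass reaches $T$.

These estimates also assume that ratios of masses cause no enhancement. A radiatively induced transition has a scalar much lighter than the fields that generate the barrier, and a broken continuous symmetry has massless modes. A reliable error estimate must cover both cases.

## 3 Formal Aspects of Uniform Dressing

### 3.1 The Resummed Expansion

Let $W_\ell(m^2,g,\lambda)$ be the sum of renormalized $\ell$-loop one-particle irreducible (1PI) vacuum graphs. Substitute $m^2=M^2-\hbar\delta$ in $\sum_\ell\hbar^\ell W_\ell$ and collect powers of $\hbar$:

$$
V_{\rm eff}=V_0+\sum_{L\ge1}V_L,\qquad 
V_L=\sum_{j=0}^{L-1}\frac1{j!}\Big(-\delta\cdot\frac{\partial}{\partial M^2}\Big)^jW_{L-j}(M^2,g,\lambda). \tag{3.1}
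$$

The derivatives act at fixed $\delta$. Since this is a Taylor rearrangement, no graph is miscounted, whatever $M^2$ is. Each $V_L$ is finite because each $W_\ell$ is.

The first two orders are (2.4). At third order, define $t_{ij}=\frac12\lambda_{ijaa}I_a-\delta_{ij}$. The graphs that fall apart when two lines are cut combine into

$$
-\tfrac14\int_PD_iD_j\big[t_{ij}-\tfrac12g_{iab}g_{jab}B_{ab}(P)\big]^2 .
$$

Partial fractions reduce $D_iD_j$ to a divided difference, which we denote by

$$
F_{[ij]}=\frac{F_j-F_i}{x_i-x_j},
$$

with the limit understood at equal masses. Adding the three remaining graphs gives

$$
\begin{aligned}
V_3={}&-\tfrac14t_{ij}^2B(x_i,x_j)+\tfrac14t_{ij}g_{iab}g_{jab}\,\mathcal S_{[ij]ab}-\tfrac1{16}g_{iab}g_{jab}g_{icd}g_{jcd}\,\mathcal G_{[ij];ab;cd}\\
&+\tfrac18g_{iab}g_{icd}\lambda_{abcd}\,\mathcal G_{i;ab;cd}-\tfrac1{48}\lambda_{abcd}^2\,\mathcal E_{abcd}-\tfrac1{24}g_{abf}g_{bcd}g_{cae}g_{def}\,\mathcal H_{abcdef}.
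\end{aligned} \tag{3.2}
$$

The functions $\mathcal G$ and $\mathcal E$ are the renormalized values of $\int_PD_iB_{ab}B_{cd}$ and $\int_PB_{ab}B_{cd}$. The function $\mathcal H$ is the renormalized tetrahedron. Its lines $a,\dots,f$ carry momenta $k_1,\ k_2,\ k_3,\ k_2-k_3,\ k_3-k_1,\ k_1-k_2$.

The UD potential is

$$
V_{\rm UD}=V_0+V_1+V_2+V_3. \tag{3.3}
$$

It requires no integration over field space. For $\delta=0$ and $T=0$ it is the known three-loop scalar potential [19].

### 3.2 The Gap Equation and Main Results

We replace the factor $\zeta$ by a shift of the masses inside the bubble:

$$
\Pi_{ij}=\tfrac12\lambda_{ijaa}I_a-\tfrac12g_{iab}g_{jab}\,B(x_a+z_{ij},\,x_b+z_{ij}),\qquad z_{ij}=\tfrac58(x_i+x_j). \tag{3.4}
$$

A light field thus receives the full zero-momentum bubble of heavier fields. For a heavy field, the bubble of lighter fields is cut off at the heavy mass. Any fixed positive coefficient in $z_{ij}$ would serve. The value $5/8$ reproduces $\zeta=2/3$ for equal masses at high temperature, where $B(x,x)\simeq T/(8\pi\sqrt x)$.

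Let $u$ be the lowest eigenvalue of $m^2+\Pi$. The UD gap equation is

$$
M^2=m^2+\Pi+\rho\,\mathbb 1,\qquad \rho=\sqrt{u^2+\sigma_0^4}-u, \tag{3.5}
$$

where the scale $\sigma_0$ is fixed below. The smallest trial mass $M_-$ then satisfies $M_-^4=u^2+\sigma_0^4$. The term $\rho$ is part of $\delta$, so (3.1) subtracts it again and the theory is unchanged.

Choose $\Lambda\ge T,M_i$, and keep $\mu/\Lambda$ in a fixed compact range of positive values. Define

$$
\lambda=\max\Big\{|\lambda_{ijkl}|,\ \frac{g_{ijk}^2}{(M_i+M_j+M_k)^2}\Big\},\qquad \mathcal L=1+\log\frac{2\Lambda}{M_-},
$$

$$
\sigma=\lambda\Lambda\mathcal L+\max_{ij}\frac{|\delta_{ij}-\Pi_{ij}|}{M_i+M_j}. \tag{3.6}
$$

The symbol $\lesssim$ means an inequality up to a constant. That constant may depend on $N$ and on the order, but not on the temperature, masses or couplings.

**Result 1.** *For every positive definite $M^2$, every $T\ge0$ and every $L\ge4$,*

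$$
|V_L|\lesssim\mathcal L\,\Lambda\,\sigma^3\Big(\frac{\sigma}{M_-}\Big)^{L-4}. \tag{3.7}
$$

**Result 2.** *Suppose that $|\lambda_{ijkl}|\le\varepsilon$, $g_{ijk}^2\le\varepsilon\Lambda^2$, $\|m^2\|\le\Lambda^2/8$ and $T\le\Lambda$. Set $\sigma_0=\varepsilon\Lambda\log(1/\varepsilon)$. For small enough $\varepsilon$, Eq. (3.5) has a solution with $\sigma_0\le M_i\le\Lambda$. For any such solution with $\lambda\lesssim\varepsilon$, and every $L\ge4$,*

$$
|V_L|\lesssim\Lambda\log(1/\varepsilon)\,\big[\max(\sigma_0^2,-u)\big]^{3/2}. \tag{3.8}
$$

*In a locally stable phase $-u\lesssim\sigma_0^2$, so that*

$$
|V_L|\lesssim\varepsilon^3\Lambda^4\log^4(1/\varepsilon). \tag{3.9}
$$

The condition $\lambda\lesssim\varepsilon$ excludes a large cubic coupling among three light fields. It allows one whenever at least one of the three fields is correspondingly heavy.

### 3.3 Derivation of the Bound

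We turn on an infrared regulator, bound the vertices when its scale is $\Lambda$, and follow them as it is removed.

Take $R_k(Q)=k^2r(Q^2/k^2)$. Here $r$ is smooth, $0\le r\le1$, $r=1$ on $[0,\frac12]$ and $r=0$ on $[1,\infty)$. Its compact support means that no new counterterms are needed. For $0\le k\le\Lambda$ define

$$
\kappa_i=k+M_i,\qquad\kappa=k+M_-,\qquad w_i=\kappa_i/\kappa\ge1.
$$

The weights $w_i$ are non-increasing in $k$. The regulated propagator obeys

$$
D_{k,i}=\frac1{Q^2+x_i+R_k}\lesssim\frac1{Q^2+\kappa_i^2}.
$$

For any non-negative, non-increasing $f$, comparing the nonzero Matsubara modes with an integral gives

$$
\int_Qf(|Q|)\lesssim\int_0^\infty dq\,q^2(T+q)f(q). \tag{3.10}
$$

Let $\Gamma_k^{n,\ell}$ be the regulated 1PI $n$-point vertex at order $\hbar^\ell$, with $\delta$ counted as order $\hbar$. Then $V_L=\Gamma_0^{0,L}$. We consider external momenta $|P|\le Kk$ for any fixed $K$, and allow constants to depend on $K$ and $n$. We will show that

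$$
|\Gamma_k^{n,\ell}|\lesssim\lambda^{n/2}\Lambda\mathcal L\,\sigma^{\ell-1}\kappa^{4-n-\ell}\prod_{\rm legs}w_i
\qquad(\ell\ge1,\ n+\ell\ge4), \tag{3.11}
$$

$$
|\Gamma_k^{n,\ell}|\lesssim\lambda^{n/2-1}\sigma^{\ell}\kappa^{4-n-\ell}\prod_{\rm legs}w_i
\qquad(n\ge2,\ n+\ell\ge3). \tag{3.12}
$$

Since $\lambda\Lambda\mathcal L\le\sigma$, Eq. (3.11) implies (3.12) wherever both apply. The tree vertices satisfy (3.12), because

$$
|\lambda_{ijkl}|\le\lambda,\qquad |g_{ijk}|\le3\sqrt\lambda\,\kappa\,w_iw_jw_k .
$$

The only other case of (3.12) not covered by (3.11) is $(n,\ell)=(2,1)$. This is why a one-loop gap equation suffices to all orders.

*Step 1: the one-loop self-energy*

Write $\Gamma_k^{2,1}=\Sigma_k-\delta$, where

$$
\Sigma_{k,ij}(P)=\tfrac12\lambda_{ijaa}I_{k,a}-\tfrac12g_{iab}g_{jab}B_{k,ab}(P)
$$

is built from regulated propagators. Fix $i,j$ and put $s=M_i+M_j$ and $z=z_{ij}$. Then $z$ is comparable to $s^2$, and $k+s\le2\kappa_i\kappa_j/\kappa$. We claim that

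$$
|\Sigma_{k,ij}(P)-\Pi_{ij}|\lesssim\lambda\Lambda\,\kappa_i\kappa_j/\kappa. \tag{3.13}
$$

Together with $|\delta_{ij}-\Pi_{ij}|\le\sigma s$, this gives (3.12) for $(2,1)$.

For the tadpole, $0\le D_a-D_{k,a}\le\theta(k-|Q|)/Q^2$. Eq. (3.10) gives $|I_{k,a}-I_a|\lesssim\Lambda k$, as required.

For the bubble, take $M_a\le M_b$ and route $P$ through line $b$. The couplings obey

$$
|g_{iab}g_{jab}|\lesssim\lambda(M_i+M_b)(M_j+M_b).
$$

Suppose first that $M_b\ge k+s$, so the couplings are $\lesssim\lambda x_b$. We pass from $B_{k,ab}(P)$ to $B(x_a+z,x_b+z)$ in four moves, each bounded with (3.10):

$$
\begin{aligned}
\text{set }P=0:&\quad \int_Q\frac{k}{Q^2(Q^2+x_b)^{3/2}}\lesssim\frac{\Lambda k}{x_b},\\
\text{remove }R_k:&\quad \int_Q\frac{\theta(k-|Q|)}{Q^2x_b}\lesssim\frac{\Lambda k}{x_b},\\
\text{shift }x_a:&\quad \int_Q\frac{z}{Q^2(Q^2+z)(Q^2+x_b)}\lesssim\frac{\Lambda s}{x_b},\\
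\text{shift }x_b:&\quad \int_Q\frac{z}{Q^2(Q^2+x_b)^2}\lesssim\frac{\Lambda s}{x_b}.
\end{aligned}
$$

The first line uses $|\nabla D_{k,b}|\lesssim(Q^2+x_b)^{-3/2}$ and $|P|\le Kk\le KM_b$. The total contribution is $\lesssim\lambda\Lambda(k+s)$.

Now suppose that $M_b<k+s$. We bound the two bubbles separately. The region $|Q|>\Lambda$ gives $O(1)$ after renormalization, and (3.10) controls the rest. For any $M_b\ge M_a$ this yields

$$
|B_{k,ab}(P)|\lesssim\frac{\Lambda}{k+M_b},\qquad|B(x_a+z,x_b+z)|\lesssim\frac{\Lambda}{s+M_b}. \tag{3.14}
$$

The product $(M_i+M_b)(M_j+M_b)$ equals $M_iM_j+M_b(s+M_b)$ and is at most $(s+M_b)^2$. Each bubble therefore contributes

$$
\lesssim\lambda\Lambda\,\big(M_iM_j/\kappa+s+M_b\big).
$$

Since $s+M_b\le2(k+s)$, this proves (3.13).

*Step 2: the vertices at $k=\Lambda$*

At $k=\Lambda$, a renormalized graph stripped of its couplings is bounded by the power of $\Lambda$ given by its dimension. To see this, set $\Lambda=1$. The regulated vacuum propagator is smooth in momentum, uniformly for $0\le x_a\le1$. In position space it splits into a singular part, supported as near the origin as we wish, and a smooth, rapidly decreasing part.

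The thermal circle has length at least one. Choose the support so small that no subgraph made of singular parts can wind around it. Each such subgraph, with its counterterms, then equals its renormalized vacuum value. That value is polynomially bounded in its external momenta by the zero-temperature renormalization theorem [20]. All remaining loop momenta pass through rapidly decreasing lines. Their Matsubara sums have spacing at most $2\pi$ and are uniformly bounded.

Now restore the couplings. We have $|g_{ijk}|\lesssim\sqrt\lambda\,\Lambda$. Also $|I_a|\lesssim\Lambda^2$ and (3.14) give $|\Pi_{ij}|\lesssim\lambda\Lambda^2$, so $|\delta_{ij}|\lesssim\sigma\Lambda$. A graph with $n$ legs, $\ell'\ge1$ loops and $j=\ell-\ell'$ insertions of $\delta$ is thus

$$
\lesssim\lambda^{n/2+\ell'-1}\sigma^j\Lambda^{4-n-j}\le\lambda^{n/2}\Lambda\,\sigma^{\ell-1}\Lambda^{4-n-\ell}. \tag{3.15}
$$

*Step 3: induction on the order*

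The regulated effective action satisfies the exact flow equation [21]

$$
\partial_k\Gamma_k=\frac\hbar2\,{\rm Tr}\big[\partial_kR_k\,(\Gamma_k''+R_k)^{-1}\big]. \tag{3.16}
$$

Assume (3.12) at all orders below $\ell$, for all $n$ and $K$, and let $n+\ell\ge4$. Expanding (3.16) expresses $\partial_k\Gamma_k^{n,\ell}$ as a finite sum of rings. A ring has $p\ge1$ vertices $\Gamma_k^{n_v+2,\ell_v}$, where

$$
\sum_vn_v=n,\qquad\sum_v\ell_v=\ell-1,\qquad n_v+\ell_v\ge1.
$$

The factor $\partial_kR_k$ restricts the loop momentum to $|Q|\le k$. Every vertex therefore has momenta at most $(1+nK)k$, and (3.12) applies. The ring is bounded by the product of three factors:

- The vertices give $\lambda^{n/2}\sigma^{\ell-1}\kappa^{2p-n-\ell+1}$, times their weights.
- Each of the $p$ lines absorbs its two internal weights and gives $w_c^2D_{k,c}\lesssim\kappa^{-2}$.
- The insertion $\partial_kR_k$, its extra propagator and the loop measure give $k\cdot\kappa^{-2}\cdot\Lambda k^3\le\Lambda\kappa^2$.

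Hence

$$
|\partial_k\Gamma_k^{n,\ell}|\lesssim\lambda^{n/2}\Lambda\,\sigma^{\ell-1}\kappa^{3-n-\ell}\prod_{\rm legs}w_i. \tag{3.17}
$$

Integrate from $k$ to $\Lambda$. The momentum condition remains valid along the way, and the weights do not increase. The integral of $\kappa^{3-n-\ell}$ is at most $\mathcal L\kappa^{4-n-\ell}$. The boundary value (3.15) also obeys (3.11), because $\kappa\le2\Lambda$ and $4-n-\ell\le0$.

This proves (3.11) at order $\ell$ and closes the induction. Setting $n=0$ and $k=0$ gives Result 1.

### 3.4 Solving the Gap Equation

Consider the compact convex set of symmetric matrices with $\sigma_0^2\le M^2\le\Lambda^2$. The right side of (3.5) is continuous on this set. This includes degenerate points, since (3.4) is a sum over spectral projectors with coefficients continuous in the eigenvalues.

By (3.14),

$$
\|\Pi\|\lesssim\varepsilon\Lambda^2+\varepsilon\Lambda^3/\sigma_0,
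$$

so $\|\Pi\|\le\Lambda^2/8$ for small $\varepsilon$. Then $\|m^2+\Pi\|\le\Lambda^2/4$ and $\rho\le2|u|+\sigma_0^2\le3\Lambda^2/4$. The lowest eigenvalue of the right side is at least $\sigma_0^2$ by construction. The set is mapped into itself, and Brouwer's theorem gives a solution. We do not claim that it is unique, and the bounds hold for each solution.

At a solution, $\delta-\Pi=\rho\,\mathbb 1$ and $\mathcal L\lesssim\log(1/\varepsilon)$. For $\lambda\lesssim\varepsilon$ we therefore have $\sigma\lesssim\sigma_0+\rho/M_-$. There are two cases:

- If $u\ge0$, then $\rho\le\sigma_0^2$ and $\sigma\lesssim\sigma_0\le M_-$.
- If $u<0$, then $\rho\le2M_-^2$ and $\sigma\lesssim M_-=(u^2+\sigma_0^4)^{1/4}$.

Inserting these in (3.7) gives (3.8).

The curvature of $V_{\rm eff}$ along the lightest eigenvector is the zero-momentum two-point function. Through first order it is $u+O(\lambda\Lambda M_-)$, by (3.13). Every higher order is $\lesssim\lambda\Lambda\mathcal LM_-$, by (3.11). At any fixed order the curvature is thus

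$$
u+O(\sigma_0M_-).
$$

In a locally stable phase this is non-negative, up to a truncation error of the same size. If $u<0$, it follows that $|u|\lesssim\sigma_0M_-$. Combined with $M_-^4=u^2+\sigma_0^4$, this forces $M_-\lesssim\sigma_0$ and $|u|\lesssim\sigma_0^2$. This completes Result 2.

Where the curvature is strongly negative, $V_{\rm UD}$ remains real, but the bound is only $\Lambda|u|^{3/2}$ up to a logarithm. For $\Lambda\sim T$ that is the size of the usual one-loop imaginary part, which reflects the instability of a homogeneous background [22].

### 3.5 Comparing Resummation Schemes

The dependence on $\sigma$ in (3.7) is attained. Let one diagonal entry of $\delta-\Pi$ equal $\eta$, with all other entries $\lesssim\lambda\Lambda\mathcal L(M_i+M_j)$. At fixed $M^2$, $V_4$ is a cubic polynomial in $\eta$. By (3.1) its leading term is

$$
-\frac{\eta^3}{6}J'''(x_i)\simeq-\frac{T}{192\pi}\Big(\frac{\eta}{M_i}\Big)^3\qquad(M_i\ll T). \tag{3.18}
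$$

Apply Result 1 on the interval $|\eta|\le\lambda\Lambda\mathcal LM_i$. It bounds the coefficient of $(\eta/M_i)^j$ by a constant times $\mathcal L\Lambda(\lambda\Lambda\mathcal L)^{3-j}$. For $\Lambda\sim T$, the term (3.18) therefore dominates once $|\eta|/M_i\gg\lambda T\mathcal L^2$.

Now use (2.3) with constant $\zeta$, and let field $i$ couple to a pair of fields $b$. For a cubic coupling of the size allowed by (3.6), and masses below $T$,

$$
\frac{|\eta|}{M_i}\sim\lambda T\times
\begin{cases}|1-\zeta|\,M_b/M_i,&M_i\ll M_b,\\[2pt] |\zeta|\,M_i/M_b,&M_i\gg M_b.\end{cases} \tag{3.19}
$$

At least one of these grows with the mass ratio. **No constant $\zeta$ gives a uniform expansion**, including the values $1$, $2/3$ and $0$. The mass-dependent overlap factors of [7, 8] tend to $1$ and $0$ in the two limits. Eq. (3.4) has the same limits and needs only one-loop functions. A separate error analysis of the two-loop schemes is announced in [8].

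## 4 Computing the Three-loop Potential

### 4.1 Zero-Temperature Calculation

The vacuum functions $\mathcal S^0,\mathcal E^0,\mathcal G^0,\mathcal H^0$ are known for arbitrary masses. They are the renormalized integrals $I,E,G,H$ of [23], divided by $16\pi^2$ for each loop. We also need

$$
B^0_{ab}(P^2)=-\frac1{16\pi^2}\int_0^1dy\,\log\frac{yx_a+(1-y)x_b+y(1-y)P^2}{\mu^2}. \tag{4.1}
$$

The last input is the derivative of the renormalized sunset self-energy with respect to Euclidean $P^2$, at $P=0$ [24]:

$$
\dot{\mathcal S}^0_{bcd}=-\frac{x_b}{2}\frac{\partial^2\mathcal S^0_{bcd}}{\partial x_b^2}+\frac1{8(16\pi^2)^2}. \tag{4.2}
$$

### 4.2 Finite-Temperature Calculation

In $d$ dimensions we subtract terms that combine with the counterterms into renormalized vacuum functions. Every thermal factor then multiplies a finite quantity, and we can set $d=4$. No field indices are summed in this section.

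#### 4.2.1 The sunset and the five-propagator graph

Performing the Matsubara sum in the bubble gives

$$
B_{ab}(P)=B^0_{ab}(P^2)+\Big[\int\frac{d^3q}{(2\pi)^3}\frac{n_B(E)}{E}\,{\rm Re}\,\frac1{P^2+x_b-x_a+2\mathbf p\cdot\mathbf q+2ip_0E}+(a\leftrightarrow b)\Big]. \tag{4.3}
$$

Here $E=\sqrt{q^2+x_a}$, $n_B$ is the Bose distribution, and a principal value is taken at $p_0=0$. At large $P$,

$$
B_{ab}=B^0_{ab}+b_{ab}+O(P^{-4}),\qquad b_{ab}=\nu_aD_b+\nu_bD_a. \tag{4.4}
$$

Let $f(P^2)$ be analytic away from the half-line $P^2\le-M_-^2$ and grow at most logarithmically. Then

$$
\langle f\rangle\equiv\Big(\int_P-\int_P^0\Big)f=\int_{-\infty}^{\infty}\frac{dy}{2\pi}\,\nu(iy)\,f(-iy). \tag{4.5}
$$

For $f=1/(P^2+x)$ this is Cauchy's theorem, since $\nu$ is analytic and rapidly decreasing in the right half-plane. For a constant, both sides vanish. The general case follows by superposition, using a subtracted Cauchy representation of $f$.

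Once $B_{ab}$ is renormalized, the remaining counterterms of the sunset are a pole times $I_a+I_b$, with bare tadpoles, and a temperature-independent term. Their $\nu_a$ part renormalizes $\nu_a\int^0_PD_iD_b$, and similarly for $\nu_b$. Therefore

$$
\begin{aligned}
\mathcal S_{iab}={}&\mathcal S^0_{iab}+\nu_aB^0_{ib}(0)+\nu_bB^0_{ia}(0)\\
&+\big\langle D_i(B^0_{ab}+b_{ab})\big\rangle+\int_PD_i\big(B_{ab}-B^0_{ab}-b_{ab}\big).
\end{aligned} \tag{4.6}
$$

The subdivergences of $\mathcal G$ are its two bubbles, their union, and the four logarithmic two-loop graphs obtained by deleting one of the lines $a,b,c,d$. Renormalized bubbles account for the first three. The counterterm for deleting $a$ multiplies the bare tadpole $I_a$, and its thermal part renormalizes $\nu_a\int_P^0D_iD_bB^0_{cd}$. With

$$
A=B^0_{ab}B^0_{cd}+b_{ab}B^0_{cd}+B^0_{ab}b_{cd},
$$

we obtain

$$
\begin{aligned}
\mathcal G_{i;ab;cd}={}&\mathcal G^0_{i;ab;cd}+\nu_a\mathcal S^0_{[ib]cd}+\nu_b\mathcal S^0_{[ia]cd}+\nu_c\mathcal S^0_{[id]ab}+\nu_d\mathcal S^0_{[ic]ab}\\
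&+\langle D_iA\rangle+\int_PD_i\big(B_{ab}B_{cd}-A\big).
\end{aligned} \tag{4.7}
$$

By (4.4), the last integrands in (4.6) and (4.7) are $O(P^{-6}\log P)$. Both sum-integrals converge absolutely.

#### 4.2.2 The basketball

Here it is simpler to subtract in position space, as is done for massless sum-integrals [25]. With $X=(\tau,\mathbf x)$, the propagators are

$$
D_a^0(X)=\frac{M_aK_1(M_a|X|)}{4\pi^2|X|},\qquad D_a^T(X)=\sum_nD_a^0(\tau+n/T,\mathbf x)=D_a^0+\psi_a.
$$

Near the origin $\psi_a$ is smooth and even, with $\psi_a(0)=\nu_a$ and $\partial^2\psi_a=x_a\psi_a$. Let $\bar\psi_a$ be its second-order Taylor polynomial. Its angular average in $d$ dimensions is $\nu_a[1+x_aX^2/(2d)]$. The integral of $\bar\psi_aD^0_bD^0_cD^0_d$ is therefore the bare version of $\nu_a(\mathcal S^0_{bcd}-x_a\dot{\mathcal S}^0_{bcd})$.

The subdivergences of $\mathcal E$ are six bubbles and four sunset self-energies. A bubble counterterm multiplies a product of bare tadpoles, $(I_a^0+\nu_a)(I_b^0+\nu_b)$. A sunset counterterm is evaluated at $P^2=-x_a$ and multiplies $I^0_a+\nu_a$. Sorting by powers of $\nu$ gives exactly the counterterms of the three kinds of vacuum term below:

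$$
\begin{aligned}
\mathcal E_{abcd}={}&\mathcal E^0_{abcd}+\sum_{(4)}\nu_a\big(\mathcal S^0_{bcd}-x_a\dot{\mathcal S}^0_{bcd}\big)+\sum_{(6)}\nu_a\nu_bB^0_{cd}(0)\\
&+\int d^4X\Big[\theta\big(\tfrac1{2T}-|\tau|\big)D^T_aD^T_bD^T_cD^T_d-D^0_aD^0_bD^0_cD^0_d\\
&\qquad\qquad-\sum_{(4)}\bar\psi_aD^0_bD^0_cD^0_d-\sum_{(6)}\nu_a\nu_bD^0_cD^0_d\Big].
\end{aligned} \tag{4.8}
$$

The sums run over the four choices of one line and the six choices of two. The integrand is $O(|X|^{-2})$ at the origin and decays exponentially. It depends only on $\tau$ and $|\mathbf x|$, so the integral is two-dimensional. The equal-mass case was evaluated by another method in [14].

#### 4.2.3 The tetrahedron

This graph has no subdivergences. We introduce Schwinger parameters and Poisson-resum the three frequencies, a combination also used for massless integrals in [26]. Define the $3\times3$ matrix $\Omega$ by

$$
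k\cdot\Omega k=\alpha_ak_1^2+\alpha_bk_2^2+\alpha_ck_3^2+\alpha_d(k_2-k_3)^2+\alpha_e(k_3-k_1)^2+\alpha_f(k_1-k_2)^2.
$$

For the winding vector $\mathbf n\in\mathbb Z^3$, the momentum integrals give

$$
\frac{1}{(16\pi^2)^3(\det\Omega)^2}\exp\Big(-\alpha\cdot x-\frac{\mathbf n\cdot\Omega^{-1}\mathbf n}{4T^2}\Big).
$$

The term $\mathbf n=0$ is the vacuum graph. In the others, integration over the common scale of the $\alpha$'s gives a Bessel function:

$$
\mathcal H=\mathcal H^0+\frac{2}{(16\pi^2)^3}\sum_{\mathbf n\ne0}\int_{\alpha\ge0}\frac{d^6\alpha\,\delta(1-\sum\alpha)}{(\det\Omega)^2}\,K_0\Big(\frac{\sqrt{(\alpha\cdot x)\,\mathbf n\cdot\Omega^{-1}\mathbf n}}{T}\Big). \tag{4.9}
$$

Without $K_0$, the parameter integral is the familiar tetrahedron period $6\zeta(3)$, where $\zeta$ is now the Riemann function. On the simplex $\Omega\le2$, so the argument of $K_0$ is at least $M_-|\mathbf n|/(\sqrt2\,T)$. The series has positive terms and converges.

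### 4.3 Checks

Temperature-independent renormalization requires each thermal function to obey the same scale equation as its vacuum counterpart. Let $\mathcal D=16\pi^2\,\partial/\partial\log\mu^2$. The vacuum functions satisfy

$$
\mathcal DB^0=1,\qquad\mathcal D\mathcal S^0_{abc}=I^0_a+I^0_b+I^0_c-x_a-x_b-x_c .
$$

Differentiating (4.7) and (4.8), and using (4.6), gives

$$
\begin{aligned}
\mathcal D(\mathcal G-\mathcal G^0)_{i;ab;cd}&=(\mathcal S-\mathcal S^0)_{iab}+(\mathcal S-\mathcal S^0)_{icd}+\nu_a+\nu_b+\nu_c+\nu_d,\\
\mathcal D(\mathcal E-\mathcal E^0)_{abcd}&=\sum_{(6)}(I_aI_b-I^0_aI^0_b)+\sum_{(4)}\nu_a\big(\tfrac12x_a-x_b-x_c-x_d\big).
\end{aligned}
$$

These are the thermal parts of the scale equations of [23], as required.

The symmetry factors can be checked in zero dimensions. For one field with unit propagator and $\delta=0$, Eq. (3.2) becomes $-\lambda^2/12+\lambda g^2/4-5g^4/48$. This is the three-loop 1PI term of the corresponding ordinary integral.

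## 5 Physical Consequences

The benchmark of [4] adds $N_S$ singlets to the Higgs doublet:

$$
V_0=-\mu_H^2|H|^2+\lambda_H|H|^4+\tfrac12\mu_S^2S^2+\tfrac14\lambda_S(S^2)^2+\lambda_{HS}|H|^2S^2.
$$

We consider its scalar sector at fixed $N_S$. Along the Higgs direction the cubic couplings are $g_{hhh}=6\lambda_Hh$, $g_{hGG}=2\lambda_Hh$ and $g_{hSS}=2\lambda_{HS}h$. Writing $B^{(i)}_{ab}=B(x_a+\frac54x_i,\,x_b+\frac54x_i)$, Eq. (3.4) becomes

$$
\begin{aligned}
\Pi_h&=3\lambda_H(I_h+I_G)+N_S\lambda_{HS}I_S-h^2\big[18\lambda_H^2B^{(h)}_{hh}+6\lambda_H^2B^{(h)}_{GG}+2N_S\lambda_{HS}^2B^{(h)}_{SS}\big],\\
\Pi_G&=\lambda_H(I_h+5I_G)+N_S\lambda_{HS}I_S-4\lambda_H^2h^2B^{(G)}_{hG},\\
\Pi_S&=\lambda_{HS}(I_h+3I_G)+(N_S+2)\lambda_SI_S-4\lambda_{HS}^2h^2B^{(S)}_{hS}.
\end{aligned} \tag{5.1}
$$

Take $\lambda_{HS}\sim\lambda_S\sim\varepsilon$. The model has three kinds of perturbative first-order transition, whose scalings are reviewed in [12]. They are listed in the upper part of Table 1.

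In each case $\Lambda\sim T$. The ratios $\lambda_{HS}^2h^2/M_S^2$ and $\lambda_H^2h^2/M_h^2$ are $\lesssim\varepsilon$, so $\lambda\lesssim\varepsilon$ in the broken phase. The same holds in the symmetric phase, which has no cubic couplings, and in the singlet phase of a two-step transition. Eq. (3.9) therefore applies on both sides of each transition.

| | Two-step | Thermal barrier | Strong |
|---|---|---|---|
| $\lambda_H$ | $\varepsilon$ | $\varepsilon^{3/2}$ | $\varepsilon^2$ |
| $h/T$ | $1$ | $1$ | $\varepsilon^{-1/2}$ |
| $M_h^2/T^2$ | $\varepsilon$ | $\varepsilon^{3/2}$ | $\varepsilon$ |
| $M_S^2/T^2$ | $\varepsilon$ | $\varepsilon$ | $1$ |
| Latent heat$/T^4$ | $\varepsilon$ | $\varepsilon$ | $1$ |
| Error: two loops, $\zeta=0$ | $\varepsilon^{9/4}$ | $\varepsilon^{9/4}$ | $\varepsilon^{3/2}$ |
| Error: two loops, best mass choice | $\varepsilon^{5/2}$ | $\varepsilon^{5/2}$ | $\varepsilon^2$ |
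| **Error: UD** | $\varepsilon^3$ | $\varepsilon^3$ | $\varepsilon^3$ |

*Table 1. Broken-phase scalings, and errors in the free-energy difference between the phases in units of $T^4$. Logarithms and loop factors are omitted. The two-loop rows are power-counting estimates of the first omitted terms. The UD row is the bound (3.9).*

The row with $\zeta=0$ follows from (3.18). The bubble left out of a light mass is $\eta\sim\varepsilon^{3/2}T^2$ in the first two columns and $\eta\sim\varepsilon T^2$ in the third. In each case it is comparable to that field's trial squared mass, so the error is of order $T\eta^{3/2}$. For two-step transitions the light fields concerned are the Goldstones.

Choosing a better mass removes this error, but cannot supply the three-loop graphs. The field dependence of the basketball alone is of order $\varepsilon^2T^3M_S$, which gives the next row.

To first order, the relative error on $T_c$ is the free-energy error divided by the latent heat. Compared with the best two-loop calculation, and up to logarithms, UD gives

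$$
\frac{\delta T_c}{T_c}:\qquad
\begin{cases}
\varepsilon^{3/2}\ \to\ \varepsilon^2,&\text{two-step or thermal barrier},\\[2pt]
\varepsilon^2\ \to\ \varepsilon^3,&\text{strong}.
\end{cases} \tag{5.2}
$$

The gain is largest for strong transitions, where the high-temperature expansion fails. There UD completes two further orders of the free energy, $\varepsilon^2T^4$ and $\varepsilon^{5/2}T^4$. One formula covers all three columns, so a parameter scan need not change effective theory when the mass ordering changes.

## 6 Conclusions

We have extended all-temperature resummation from two loops to three for general scalar theories. The potential is given by (3.3), with the gap equation (3.5) and the finite integrals (4.6)–(4.9). It is real and allows arbitrary mixing. Every omitted order satisfies a bound that is uniform in the temperature and the mass hierarchy.

Three loops is a natural place to stop. When $M_-\sim\varepsilon T$, all orders $L\ge4$ have the same power counting. This is the known infrared obstruction [17], and we do not expect further loops to improve the error uniformly near a critical point.

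The results have three limitations. First, the bounds hold order by order and do not control the sum of the asymptotic series. Second, gauge and Yukawa interactions are not covered, so an electroweak application must add them at the order available, with their own errors. Third, we have not implemented the integrals numerically. The size of the correction at a given parameter point remains to be computed, and the series (4.9) will need acceleration when masses are far below $T$.

## A Instruction Manual for the Uniform Dressing Calculation

1. Compute $m^2$, $g$ and $\lambda_{ijkl}$ at the background $\phi$. Choose $\Lambda$ and $\varepsilon$ as in Result 2, and use one scale $\mu\sim\Lambda$ for the phases being compared.
2. Set $\sigma_0=\varepsilon\Lambda\log(1/\varepsilon)$. Multiplying it by a fixed loop factor changes only the constants in the bounds.
3. Solve (3.5). An approximate solution is enough: by Result 1, a residual $\lesssim\sigma_0(M_i+M_j)$ does not change the order of the error.
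4. Rotate the couplings to the eigenbasis of $M^2$. Define $\delta=M^2-m^2$ from the matrix actually used.
5. Evaluate (2.4) and (3.2) with the integrals of Section 4.
6. Compute $\sigma$ from (3.6). The first omitted order is bounded by a constant times $\mathcal L\Lambda\sigma^3$.

## References

[1] D. E. Morrissey and M. J. Ramsey-Musolf, arXiv:1206.2942.

[2] D. Croon, O. Gould, P. Schicho, T. V. I. Tenkanen and G. White, arXiv:2009.10080.

[3] R. R. Parwani, Phys. Rev. D 45 (1992) 4695; P. Arnold and O. Espinosa, Phys. Rev. D 47 (1993) 3546.

[4] D. Curtin, P. Meade and H. Ramani, *Thermal Resummation and Phase Transitions*, arXiv:1612.00466.

[5] C. G. Boyd, D. E. Brahm and S. D. H. Hsu, Phys. Rev. D 48 (1993) 4963.

[6] D. Curtin, J. Roy and G. White, arXiv:2211.08218; H. Bahl, M. Carena, A. Ireland and C. E. M. Wagner, arXiv:2404.12439; D. Qiu and F. P. Huang, arXiv:2611.26303.

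[7] R. Berthiaume, D. Curtin, M. Luke, A. Rasovic and J. Roy, arXiv:2609.30366.

[8] J.-W. Li, Z.-W. Wang and Y.-B. Zhao, arXiv:2612.21663.

[9] *General Effective Potentials at All Temperatures Part I: Hybrid Partial Dressing for Fermions, Scalar Mixing and the Abelian Higgs*, arXiv:2612.41469.

[10] M. Laine, M. Meyer and G. Nardini, arXiv:1702.07479.

[11] P. Navarrete, R. Paatelainen, K. Seppänen and T. V. I. Tenkanen, arXiv:2507.07014.

[12] O. Gould, F.-S. Rassouli and P. M. Saffin, arXiv:2610.10692.

[13] A. Rajantie, hep-ph/9606216; A. Ekstedt, P. Schicho and T. V. I. Tenkanen, arXiv:2405.18349.

[14] J. O. Andersen, E. Braaten and M. Strickland, hep-ph/0002048 and hep-ph/0007159.

[15] F. Karsch, A. Patkós and P. Petreczky, hep-ph/9702376; S. Chiku and T. Hatsuda, hep-ph/9803226; A. Jakovác and Zs. Szép, hep-ph/0405226.

[16] S. P. Martin, arXiv:1406.2355; J. Elias-Miró, J. R. Espinosa and T. Konstandin, arXiv:1406.2652; A. Ekstedt, O. Gould and J. Löfgren, arXiv:2205.07241.

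[17] A. D. Linde, Phys. Lett. B 96 (1980) 289.

[18] J. Polchinski, Nucl. Phys. B 231 (1984) 269; C. Kopper, V. F. Müller and T. Reisz, hep-th/0003254.

[19] S. P. Martin, arXiv:1709.02397.

[20] J. C. Collins, *Renormalization*, Cambridge University Press (1984).

[21] C. Wetterich, Phys. Lett. B 301 (1993) 90.

[22] E. J. Weinberg and A. Wu, Phys. Rev. D 36 (1987) 2474.

[23] S. P. Martin and D. G. Robertson, arXiv:1610.07720.

[24] S. P. Martin, hep-ph/0307101.

[25] P. Arnold and C. Zhai, hep-ph/9410360.

[26] M. Chala, arXiv:2609.33448.
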